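\documentclass[notitlepage,leqno,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\m}{\mathfrak m}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ba}{Bar}

\title{\bf The resonant boundary $Q$-curvature problem:\\ existence without nondegeneracy, and obstructions}
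\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a compact four-manifold with boundary we look for conformal metrics with prescribed positive $Q$-curvature $K$, zero $T$-curvature and minimal boundary, when the total $(Q,T)$-curvature is $4\pi^2k$ with $k$ a positive integer. We prove that a sign condition at a single absolute minimum of the reduced energy gives a solution. No nondegeneracy is assumed, and the Paneitz operator may have negative eigenvalues. We then show that some hypothesis on $K$ is always necessary: on every such manifold, and for every $k$, there is a positive function that cannot be prescribed. Finally we construct conformal classes on the four-ball, with nonnegative Paneitz operator of trivial kernel, in which even constant $Q$-curvature cannot be prescribed.
\end{abstract}

\centerline{\bf AMS subject classification: 53C21, 35J40, 58E05, 35B44.}

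\tableofcontents

\section{Introduction and statement of the main results}

Let $(M,g)$ be a compact connected four-dimensional Riemannian manifold with nonempty boundary. Conformal changes of the curvature
\[
Q_g=-\tfrac1{12}\big(\Delta_gR_g-R_g^2+3|Ric_g|^2\big)
\]
are governed by the Paneitz operator $P^4_g$. On the boundary the same role is played by the curvature $T_g$ and the operator $P^3_g$ of Chang and Qing \cite{CQ}. We choose $g$ in its conformal class so that $\pa M$ is minimal. If $\pa_n$ is the inward normal derivative and $L_g=-\frac12\pa_ng$ is the second fundamental form, then
\[
T_g=-\tfrac1{12}\pa_nR_g-R_{anbn}L_g^{ab}-\tfrac13\operatorname{tr}L_g^3 .
\]
Given a smooth positive function $K$, the metric $e^{2u}g$ has $Q$-curvature $K$, zero $T$-curvature and minimal boundary exactly when
\begin{equation}\label{bvp}
P^4_gu+2Q_g=2Ke^{4u}\ \text{ in }\mathring M,\qquad P^3_gu+T_g=0,\quad \pa_nu=0\ \text{ on }\pa M .
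\end{equation}
Put $\cH=\{u\in W^{2,2}(M):\pa_nu=0\}$, $\omega_g(v)=\int_MQ_gv\,dV+\oint_{\pa M}T_gv\,dS$, and
\[
\cP_g(u,v)=\int_M\Big(\Delta u\,\Delta v+\tfrac23R_g\nabla u\cdot\nabla v-2Ric_g(\nabla u,\nabla v)\Big)dV-2\oint_{\pa M}L_g(\nabla u,\nabla v)\,dS .
\]
The weak form of \eqref{bvp} is $\cP_g(u,v)+2\omega_g(v)=2\int Ke^{4u}v\,dV$ for all $v\in\cH$. The number $\kappa_g=\omega_g(1)$ is a conformal invariant, equal to $4\pi^2$ on the hemisphere.

Assume that $\ker\cP_g=\R$. Chang and Qing \cite{CQ} solved the problem when $\cP_g\ge0$ and $\kappa_g<4\pi^2$. Ndiaye \cite{Nd}, adapting the scheme of Djadli and Malchiodi \cite{DM}, solved it whenever $\kappa_g\notin4\pi^2\N^*$. This paper concerns the remaining \emph{resonant} case
\begin{equation}\label{res}
\ker\cP_g=\R,\qquad \kappa_g=4\pi^2k,\quad k\in\N^* .
\end{equation}
It was studied by Ahmedou, Kallel and Ndiaye \cite{AKN}. They derive existence criteria from Morse inequalities at infinity, under a condition $(ND)$: all reduced energies are Morse functions, and a scale coefficient vanishes at none of their critical points. Similar theories, also under nondegeneracy assumptions, are now available on closed four-manifolds \cite{AN} and for the mean field equation on surfaces \cite{AB,AHWZ}. On the round hemisphere there are obstructions of Kazdan--Warner type \cite{KW,CD}.

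We need some notation. Let $G$ be the symmetric Green's function defined by
\[
\cP_g(G(\cdot,y),v)=16\pi^2\big(v(y)-\omega_g(v)/\kappa_g\big),\qquad \omega_g(G(\cdot,y))=0 .
\]
Set $m(a)=2$ for $a\in\mathring M$, $m(a)=1$ for $a\in\pa M$, and $\cR(a)=\lim_{x\to a}\big(G(a,x)+\frac4{m(a)}\ln d(a,x)\big)$. For a configuration $A=(a_i)$ of distinct points, with $m_i=m(a_i)$, define
\begin{align*}
\cF_K(A)&=\sum_i\Big(m_i\ln K(a_i)+m_i^2\cR(a_i)+\sum_{l\ne i}m_im_lG(a_i,a_l)\Big),\\
\cL_K(A)&=\sum_{a_i\in\pa M}\Phi_i^{1/4}\,\pa_n\ln K(a_i),\qquad \Phi_i=K(a_i)\exp\Big(2m_i\cR(a_i)+2\sum_{l\neq i}m_lG(a_i,a_l)\Big).
\end{align*}
These are the reduced energy (up to a factor $2$) and the boundary scale coefficient of \cite{AKN}. Let $\cF_K^\pa$ be the restriction of $\cF_K$ to configurations of $k$ boundary points. It tends to $+\infty$ when two points collide, so it attains its minimum.

\begin{thm}\label{A}
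Assume \eqref{res}, and let $K$ be smooth and positive. Problem \eqref{bvp} has a solution in each of the following cases:
\begin{itemize}
\item[(i)] $\cL_K(A)<0$ for at least one absolute minimum point $A$ of $\cF_K^\pa$;
\item[(ii)] $\pa_nK>0$ on $\pa M$, and $k\ne2$.
\end{itemize}
In particular there is a solution for every $k$ if $\pa_nK<0$ on $\pa M$.
\end{thm}

\begin{rem}
Theorem 1.11 of \cite{AKN} requires $k\geq 2$, condition $(ND)$, and $\cL_K<0$ at \emph{every local} minimum of $\cF_K^\pa$. Its recent counterparts \cite[Theorem 1.1]{AN} and \cite[Theorem 1.2]{AHWZ} also require nondegeneracy and a sign at every local minimum. Part (i) drops $(ND)$ and tests one configuration.

Part (i) also finds solutions that the Morse inequalities miss. On the hemisphere $\cF_K^\pa=\ln K+\mathrm{const}$. Let $K|_{\mathbb S^3}$ be a Morse function whose critical points are a maximum, a point of index one, and two minima with different values. Let $\pa_nK$ be positive at the higher minimum and negative at the three other points. The system of \cite[Theorem 1.1]{AKN} then has the solution $(n_0,n_1,n_2,n_3)=(0,0,1,0)$, so that theorem does not apply. Part (i) does.
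\end{rem}

One would like to remove every hypothesis on $K$, at least when $k\ge2$ or when $M$ has no conformal symmetry. This is impossible on every manifold.

\begin{thm}\label{B}
Assume \eqref{res}, and let $\mathcal O$ be any neighbourhood of a point $x_0\in\pa M$. There is a smooth positive function $K$, with $\pa_nK>0$ on $\pa M\setminus\mathcal O$, for which \eqref{bvp} has no solution.
\end{thm}

Thus the sign condition in Theorem \ref{A}(ii) cannot be dropped even on an arbitrarily small ball. Together with the nonresonant existence theorem, Theorem \ref{B} gives a characterization of resonance.

\begin{cor}\label{dich}
Let $\ker\cP_g=\R$ and $\kappa_g>0$. Problem \eqref{bvp} is solvable for all smooth positive $K$ if and only if $\kappa_g\notin4\pi^2\N^*$.
\end{cor}

The function in Theorem \ref{B} is far from constant. One might still hope that the uniformization theorem of \cite{Nd}, where $K$ is constant, holds at resonance. It does not.

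\begin{thm}\label{C}
There are smooth metrics $g$ on $\mathbb S^4_+$, arbitrarily $C^1$-close to the round one, with minimal boundary, $\cP_g\ge0$, $\ker\cP_g=\R$ and $\kappa_g=4\pi^2$, such that no metric conformal to $g$ has constant $Q$-curvature, zero $T$-curvature and minimal boundary.
\end{thm}

\begin{rem}
We do not settle (ii) for $k=2$. We do not know whether Theorem \ref{C} has an analogue for $k\ge2$, or for umbilic boundaries: our examples use the term $R_{anbn}L_g^{ab}$ of $T_g$. Theorem \ref{A} complements the counting criteria of \cite{AKN} and does not contain them.
\end{rem}

Our proofs use none of the results of \cite{AKN}, but several ideas come from earlier work. Barycenters and improved Moser--Trudinger inequalities are used as in \cite{BC,DM,Nd}. Excluding blow up by the Morse index of a solution attached to the top barycenter class is the idea of \cite{AKN,AB,AN}. The blow up analysis follows the lines of \cite{BM,ChL,DR}, and the boundary balance law \eqref{balance} appears in \cite{AKN}. We work with the free energy of \cite{CLMP} and with a symmetrized Pohozaev identity of the kind used in \cite{SS}. The new points in Theorem \ref{A} are a sharp lower bound for the min-max level and its improvement to a strict inequality, through a monotonicity argument in $K$ inspired by \cite{St}.

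Section \ref{s2} fixes the notation and states the properties of $G$. Section \ref{s3} describes blowing up solutions and bounds their index. Section \ref{s4} sets up the min-max scheme, and Section \ref{s5} contains the proofs of the theorems. The estimates of the Green's function are proved in the appendix.

\section{Notation and preliminaries}\label{s2}

\emph{Coordinates at $a$} are normal coordinates if $a\in\mathring M$, and Fermi coordinates $(x',x_4)$, $x_4\ge0$, if $a\in\pa M$. Since the boundary is minimal, $dV=(1+O(|x|^2))dx$ in both cases. We write $B_r(a)=\{|x|<r\}$, $\bar y=(y',-y_4)$, $r_{xy}=|x|+|y|$, and
\[
\Gamma_a(x,y)=-\ln|x-y|^2\quad(a\in\mathring M),\qquad \Gamma_a(x,y)=-\ln|x-y|^2-\ln|x-\bar y|^2\quad(a\in\pa M).
\]
All vector fields are smooth and tangent to $\pa M$. For a function of two variables we put $D_X=X_x+X_y$. For a measure $\nu$ we put $G\nu=\int G(\cdot,y)d\nu(y)$.

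\begin{lem}\label{green}
\begin{itemize}
\item[(a)] Off the diagonal $G$ is smooth and satisfies the Neumann condition. Moreover $-C\le G\le C-4\ln d$, $|\nabla_xG|\le C/d$ and $|D_XG|\le C\|X\|_{C^1}$.
\item[(b)] In coordinates at $a$ we have $G=\Gamma_a+\cR(a)+O(r_{xy})$. Also $D_X(G-\Gamma_a)=O(r_{xy})$ for $X=x\cdot\pa$ and for $X=x_4\pa_4$.
\item[(c)] Let $X=x\cdot\pa$. If $a\in\mathring M$, then $D_XG=-2+S_a+O(r_{xy}^2)$ with $S_a$ linear in $(x,y)$. If $a\in\pa M$, then $D_XG=-4+S_a+O(r_{xy}^{3/2})$. In this case $S_a=O(r_{xy})$ is homogeneous of degree one, is continuous in $a$, and has zero average under the simultaneous action of $O(3)$ on $x'$ and $y'$.
\end{itemize}
The estimates are uniform for $a$ in $\pa M$ and for $a$ in compact subsets of $\mathring M$.
\end{lem}

The standard bubble is $U(z)=c_0(1+|z|^2)^{-4}$, where $c_0=12/\pi^2$. It has mass $2$ on $\R^4$ and mass $1$ on $\R^4_+$, and $-4\int_{\R^4}\ln|z-y|\,U(y)dy=\ln(U(z)/c_0)$. Put $e_0=\frac12\int_{\R^4_+}U\ln(c_0U)$. The free energy of a nonnegative measure $\nu$ with $L^2$ density is
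\[
\cE(\nu)=\int\ln\frac{d\nu}{K\,dV}\,d\nu-\iint G\,d\nu\,d\nu .
\]

\begin{lem}\label{hls}
Let $\nu$ be supported in a small ball $B_\sigma(a)$. If its mass is at most $m(a)$, then $\cE(\nu)\ge-C(a)$. If $a\in\pa M$ and its mass is $1$, then $\cE(\nu)\ge e_0-\ln K(a)-\cR(a)-C\sigma$.
\end{lem}

\begin{proof}
The logarithmic Hardy--Littlewood--Sobolev inequality \cite{Be,CL} says that, among probability densities $F$ on $\R^4$, the quantity $\int F\ln F+4\iint F(x)F(y)\ln|x-y|$ is minimal at $F=U/2$. By Lemma \ref{green}(b) we may replace $G$ by $\Gamma_a+\cR(a)$, with an error $O(\sigma)$. If the mass is $m(a)$, apply the inequality to half the density of $\nu$, reflected evenly when $a\in\pa M$. Smaller masses follow by multiplying $\nu$ by a constant, since $\Gamma_a\ge0$ on a small ball.
\end{proof}

\section{Blow up analysis}\label{s3}

For $\rho>0$ consider the equation
\[
(E_{\rho,K})\qquad\qquad \mu=f\,dV,\qquad f=Z^{-1}Ke^{w},\qquad w=2G\mu,\qquad \mu(M)=\rho,
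\]
where $Z$ is a constant. Solutions of $(E_{k,K})$ correspond to solutions of \eqref{bvp} through $Ke^{4u}=4\pi^2f$. We put $\La=(c_0Z)^{1/4}$. Expanding $\int\dv(fX)\,dV=0$ and using the symmetry of $G$ gives the Pohozaev identity
\begin{equation}\label{poh}
\int(\dv X+X\ln K)\,d\mu+\iint D_XG\,d\mu\,d\mu=0 .
\end{equation}

In this section $\mu_j$ solves $(E_{\rho_j,K_j})$, where $\rho_j\le C$ and $K_j\ge c>0$, and $\mu_j\rightharpoonup\mu_\infty$. We denote by $\Omega$ a relatively open subset of $M$ on which $\ln K_j$ is bounded in $C^1$. We pass to subsequences freely and often omit the index $j$.

\subsection{Quantization}

\begin{lem}\label{quant}
Every atom $a\in\Omega$ of $\mu_\infty$ has mass $m(a)$. On compact subsets of $\Omega$ without atoms, $w_j$ is bounded, so that $f_j\le C\La_j^{-4}$. If $\Omega$ contains an atom, then $\La_j\to\infty$.
\end{lem}

\begin{proof}
We have $w_j\ge-C$, hence $Z_j\ge c$. If $x\in\Omega$ and $\mu_\infty(\{x\})$ is below a small fixed threshold, Jensen's inequality and $G\le C-4\ln d$ bound $e^{w_j}$ in $L^2$ near $x$. Then $f_j$ is bounded in $L^2$, and $w_j$ in $L^\infty$, near $x$.

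Let $a$ be an atom of mass $\m$. Apply \eqref{poh} to $X=\chi(|x|/r)\,x\cdot\pa$, with $\chi$ a cut-off function. By Lemma \ref{green}, $D_XG$ is bounded independently of $r$. It equals $-4/m(a)+O(r)$ on $B_{r^2}\times B_{r^2}$, and it is $O(\sqrt r)$ if one of the points lies outside $B_{\sqrt r}$. The $\mu_\infty$-mass of $B_{\sqrt r}\setminus B_{r^2}$ tends to $0$ with $r$. Letting $j\to\infty$ and then $r\to0$, we get $4\m-4\m^2/m(a)=0$. Finally $\liminf w_j\ge-8\ln d(\cdot,a)-C$, so $Z_j\to\infty$ by Fatou's lemma.
\end{proof}

\subsection{Refined estimates around blow up points}

Let $a\in M$, $m=m(a)$, and $B=B_r(a)$ with $r$ small. Assume that $\La_j\to\infty$ and that $\overline{B_{4r}(a)}\setminus B$ lies in $\Omega$ and contains no atom. Put $\m=\mu_j(B)$. Take coordinates at $a$, or at points $b_j\to a$ with $m(b_j)=m$. Let $X$ be equal to $x\cdot\pa$ on $B$ and supported in $B_{2r}(a)$. Since the annulus has mass $O(\La^{-4})$, \eqref{poh} becomes
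\begin{equation}\label{loc}
\frac{4\m}m(\m-m)=\int_B\big(x\cdot\nabla(\ln K+W)+O(|x|^2)\big)d\mu+\iint_{B\times B}\Big(D_XG+\frac4m\Big)d\mu\,d\mu+O(\La^{-4}).
\end{equation}
Here $W=2\int_{M\setminus B_{4r}(a)}G(\cdot,y)d\mu(y)$ satisfies $\pa_nW=0$, and it is bounded in $C^2(B)$ independently of $K$.

Assume now that $\mu_j|_B\rightharpoonup m\delta_a$. Define $x_j$ and $\la_j\to\infty$ by $\max_{\overline B}f_j=f_j(x_j)=c_0\la_j^4$, and assume that $|\nabla\ln K_j|=o(\la_j)$ on $B$. The bound $|\nabla G|\le C/d$ gives $|\nabla\ln f_j|\le C\la_j$ on $B$. Therefore
\begin{equation}\label{core}
\mu_j\big(\{d(\cdot,x_j)\le1/\la_j\}\big)\ge c ,
\end{equation}
and in particular $x_j\to a$.

\begin{lem}\label{bubble}
Assume in addition that $K_j\le CK_j(x_j)$ on $B$. There are points $b_j$, with $m(b_j)=m$ and $\la_jd(b_j,x_j)\to0$, such that in coordinates at $b_j$
\begin{gather}
\la^{-4}f(z/\la)\to U(z)\ \text{ in }C^1_{loc},\qquad f(x)\le C\la^4(1+\la|x|)^{-7}\ \text{ on }B,\label{decay}\\
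4\ln\La=\Big(\frac{8\m}m-4\Big)\ln\la+\ln K_j(x_j)+2m\cR(a)+2\int_{M\setminus B}G(a,y)\,d\mu(y)+o(1),\label{scale}\\
\frac{4\m}m(\m-m)=\int_Bx\cdot\nabla\ln K_j\,d\mu+\mathrm{Err}+O(\La^{-4}).\label{err}
\end{gather}
If $a\in\pa M$, then $\mathrm{Err}=o(1/\la)$. If $a\in\mathring M$, then $|\mathrm{Err}|\le C_r\la^{-2}$ for large $j$, where $C_r$ depends only on $g$, on $r$ and on the bound for $\rho_j$.
\end{lem}

\begin{proof}
The functions $\la^{-4}f(x_j+z/\la)$ converge locally uniformly, on $\R^4$ or on a half-space, to an integrable function $F\le F(0)=c_0$. In the second case extend $F$ by reflection. By Lemma \ref{green}(b),
\[
\ln F(z)=\ln c_0+4\int_{\R^4}\ln\frac{|y|}{|z-y|}\,F(y)\,dy .
\]
Indeed the mass at distance more than $R/\la$ from $x_j$ contributes only $O(|z|/R)$. Hence $\Delta^2\ln F=32\pi^2F$ and $\ln F=o(|z|^2)$. Lin's theorem \cite{Lin} says that the integrable solutions with this growth are the translates and dilates of $U$. So $F=U$. The integral representation upgrades the convergence to $C^1_{loc}$.

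If $a\in\pa M$, only mass $1$ is available. The limit domain is then a half-space, and its boundary passes through the maximum of $U$. We let $b_j$ be the projection of $x_j$ on $\pa M$. If $a\in\mathring M$ we take $b_j=x_j$ for the moment. In both cases the bubble carries all the mass of the atom.

Given $\e>0$, choose $R$ so that $\{|y|\le R/\la\}$ has mass at least $m-\e$ for large $j$. For $x\in B$ with $|x|\ge2R/\la$, Lemma \ref{green}(b) gives
\[
w(x)-w(0)\le C+\frac8m\int_B\ln\frac{|y|}{|x-y|}\,d\mu(y).
\]
For $|y|\le R/\la$ the integrand is at most $\ln(2R/\la|x|)$. Elsewhere it is at most $\ln(1+\la|x|)+\ln_+(1/\la|x-y|)$, and the last term has bounded integral because $f\le c_0\la^4$. Thus $w(x)-w(0)\le C-(8-C\e)\ln(\la|x|)$, which proves \eqref{decay}.

Rescaled moments of order less than $3$ now converge to those of $U$. In the interior case we move $b_j$ to the centre of mass of $\mu|_B$, so that $\int_Bx\,d\mu=0$. This is a shift of size $o(1/\la)$.

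To get \eqref{scale}, evaluate $\ln f=\ln K+2G\mu-\ln Z$ at $b_j$ and use $\int U\ln|z|=0$. To get \eqref{err}, insert Lemma \ref{green}(c) in \eqref{loc}. In the interior the linear terms integrate to zero, and the others are $O(\int_B|x|^2d\mu)$. At the boundary, $\la\int_Bx\cdot\nabla W\,d\mu\to0$, because $\pa_nW=0$ and $U$ is even in $z'$. Also $\la\iint S_{b_j}d\mu\,d\mu\to\iint S_a\,U(x)U(y)=0$, because $U$ is $O(3)$-invariant.
\end{proof}

\begin{pro}\label{blow}
Let $K_j\to K$ in $C^2(\Omega)$, and let $a\in\Omega$ be an atom. Put
\[
\Phi=K(a)\exp\Big(2m\cR(a)+2\int_{M\setminus\{a\}}G(a,y)\,d\mu_\infty(y)\Big).
\]
Then $\La/\la\to\Phi^{1/4}$. With universal constants $c_1,c_2>0$ we have, for large $j$,
\begin{align}
\m-1&=\big(c_1\Phi^{1/4}\pa_n\ln K(a)+o(1)\big)\La^{-1}&&\text{if }a\in\pa M,\label{mb}\\
\big|\m-2-c_2\Phi^{1/2}\La^{-2}\Delta\ln K(a)\big|&\le C_r\Phi^{1/2}\La^{-2}&&\text{if }a\in\mathring M.\label{mi}
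\end{align}
Suppose that $\Omega=M$ and $\rho_j\to\rho$. If $\mu_\infty$ has no atom, the $\mu_j$ converge to a solution of $(E_{\rho,K})$. Otherwise $\mu_\infty=\sum m_i\delta_{a_i}$, for a configuration $A$ of $p$ interior and $q$ boundary points with $2p+q=\rho$. In that case $\cE(\mu_j)\to\rho e_0-\cF_K(A)$ and
\begin{equation}\label{balance}
\rho_j-\rho=\big(c_1\cL_K(A)+o(1)\big)\La_j^{-1}.
\end{equation}
\end{pro}

\begin{proof}
By \eqref{scale}, $\La=\la^{1+o(1)}$. Then \eqref{err} gives $\m-m=O(1/\la)$, and \eqref{scale} gives $\La/\la\to\Phi^{1/4}$. Formulas \eqref{mb} and \eqref{mi} follow from \eqref{err} and Taylor's formula. Here we use that $\la\int_Bx\,d\mu\to4c_1e_4$ at the boundary, while in the interior $\int_Bx\,d\mu=0$ and the rescaled second moments converge to a multiple of the identity.

Let $\Omega=M$. The alternative follows from Lemma \ref{quant}. The mass outside the balls is $O(\La^{-4})$, so adding \eqref{mb} and \eqref{mi} gives \eqref{balance}. For a solution, $\cE(\mu)=\frac12\int\ln(f/KZ)\,d\mu$. Near $a_i$ the rescaled function $f/Z$ converges to $c_0U/\Phi_i$. Dominated convergence gives $\cE(\mu_j)\to\sum m_i\big(e_0-\frac12\ln(K(a_i)\Phi_i)\big)$, which is the stated limit.
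\end{proof}

\subsection{The index of blowing up solutions}

For a solution $\mu$, let $\ind\mu$ be the largest dimension of a subspace of $L^2(\mu)$ on which the form
\[
\cQ(\xi)=\int\xi^2d\mu-2\iint G(x,y)\xi(x)\xi(y)\,d\mu\,d\mu
\]
is nonpositive.

\begin{lem}\label{index}
If $\Omega=M$ and blow up occurs in Proposition \ref{blow}, then $\ind\mu_j\le5p+4q$ for large $j$.
\end{lem}

\begin{proof}
Norms are taken in $L^2(\mu_j)$. Let $X_i$ be the field used in \eqref{loc} at $a_i$. Put $\xi_i=\dv(fX_i)/f$ and $M_i(\xi)=\int_{B_{2r}(a_i)}\xi\,d\mu$. Then $M_l(\xi_i)=0$ for all $i,l$. By \eqref{decay}, $\xi_i$ is bounded, and after rescaling it converges to $4(1-|z|^2)/(1+|z|^2)$. An integration by parts gives
\[
\cQ(\xi_i,\xi)=\int\Big(\dv X_i+X_i\ln K+2\int D_{X_i}G(x,y)\,d\mu(y)\Big)\xi(x)\,d\mu(x).
\]
The bracket is $-4+O(|x|+1/\La)$ on $B_r(a_i)$, bounded on the annulus, and $O(1/\La)$ outside $B_{4r}(a_i)$. Hence
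\begin{equation}\label{hyp}
\cQ(\xi_i,\xi)=-4M_i(\xi)+O(\La^{-1}\|\xi\|).
\end{equation}

Write $\xi=\sum s_i\xi_i+\xi'$, with $\xi'$ orthogonal to all $\xi_i$. We impose the following $5p+4q$ linear conditions. First, $M_i(\xi)=-\La^{-1/2}s_i$ for each $i$. Second, $\xi'$ is orthogonal to the functions $\la x_l/(1+\la^2|x|^2)$ on $B_r(a_i)$, where $l\le4$ at interior points and $l\le3$ at boundary points. It suffices to show that $\cQ(\xi)>0$ when these conditions hold and $\|\xi\|=1$. By \eqref{hyp},
\[
\cQ(\xi)=\cQ(\xi')+8\La^{-1/2}|s|^2+O(\La^{-1}).
\]

By \eqref{decay} and Lemma \ref{green}, the kernel $G$ is the sum of three parts:
\begin{itemize}
\item a kernel of size $O(\ln\La)$, constant on each block $B_{2r}(a_i)\times B_{2r}(a_l)$ and zero elsewhere;
\item the kernels $\Gamma_{a_i}(\la_ix,\la_iy)$ on the diagonal blocks, which converge in Hilbert--Schmidt norm after rescaling;
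\item a remainder whose Hilbert--Schmidt norm tends to zero.
\end{itemize}
If $\|\xi'\|\le\La^{-1/3}$, it follows that $|\cQ(\xi')|\le C\La^{-2/3}\ln\La$. Since then $|s|\ge c$, we get $\cQ(\xi)>0$.

Otherwise put $\xi''=\xi'/\|\xi'\|$. Then $M_i(\xi'')=O(\La^{-1/6})$, so the first part of the kernel contributes $o(1)$ to $\cQ(\xi'')$. Take weak limits of the rescaled $\xi''$, reflect them at boundary points, and transfer them to $\mathbb S^4$. They are orthogonal to the spherical harmonics of degrees $0$ and $1$. On harmonics of degree $l\ge1$ the limiting integral operator has eigenvalue $24/\big(l(l+1)(l+2)(l+3)\big)$, which is at most $1/5$ for $l\ge2$. Hence $\cQ(\xi'')\ge4/5-o(1)$. So $\cQ(\xi')\ge\frac12\La^{-2/3}$, and again $\cQ(\xi)>0$.
\end{proof}

\section{Boundary barycenters and a min-max scheme}\label{s4}

\subsection{The functional}

On $\cH_0=\{w\in\cH:\omega_g(w)=0\}$ let $\cB=\cP_g/32\pi^2$, so that $\cB(2G\nu,v)=\int v\,d\nu$. There is a $\cB$-orthogonal splitting $\cH_0=\cH_+\oplus\cH_-$, where $\cH_-$ is a finite-dimensional space of smooth functions on which $\cB<0$, and $\|h\|^2=\cB(h,h)$ is an equivalent norm on $\cH_+$. The map $\nu\mapsto(G\nu)_-$ is bounded for the total variation norm $|\nu|$. Put
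\[
J_\rho(w)=\frac12\cB(w,w)-\rho\ln\Big(\frac1\rho\int Ke^wdV\Big),\qquad \hat\mu_w=\frac{Ke^wdV}{\int Ke^wdV}.
\]
Expanding the square shows that, for every $\nu$ of mass $\rho$,
\begin{equation}\label{dual}
J_\rho(w)=\frac12\cB(w-2G\nu,w-2G\nu)+\cE(\nu)-\int\ln\frac{d\nu}{\rho\,d\hat\mu_w}\,d\nu .
\end{equation}
The last integral is nonnegative by Jensen's inequality.

The functional $J_\rho$ is uniformly concave along $\cH_-$. For $h\in\cH_+$ let $w(h)$ be its maximum point on $h+\cH_-$, and put
\[
I_\rho(h)=J_\rho(w(h)),\qquad \hat\mu_h=\hat\mu_{w(h)},\qquad \mu_h=\rho\hat\mu_h .
\]
Then $I_\rho$ is smooth, $\nabla I_\rho(h)=h-(2G\mu_h)_+$, and $w(h)_-=(2G\mu_h)_-$. In particular $w(h)_-$ is bounded. From \eqref{dual} we obtain, for $\nu$ of mass $\rho$ and $\nu'$ of any mass $\rho'$,
\begin{equation}\label{twobounds}
I_\rho\big((2G\nu)_+\big)\le\cE(\nu),\qquad J_{\rho'}(w(h))\ge\cE(\nu')-\int\ln\frac{d\nu'}{\rho'd\hat\mu_h}\,d\nu'-C|\nu'-\mu_h|^2 .
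\end{equation}

At a critical point $h$, the measure $\mu_h$ solves $(E_{\rho,K})$ and $I_\rho(h)=\cE(\mu_h)$. Moreover
\begin{equation}\label{cmp}
\text{Morse index}+\text{nullity of }I_\rho\text{ at }h\ \le\ \ind\mu_h .
\end{equation}
Indeed, for $h'\in\cH_+$ put $w'=Dw(h)h'$ and $\xi=w'-\int w'd\hat\mu_h$. The map $h'\mapsto\xi$ is injective. The function $v=w'-2G(\xi\mu_h)$ lies in $\cH_+$, as one sees by differentiating the equation for $w(h)_-$. Finally $I_\rho''(h)[h',h']=\cB(v,v)+\cQ(\xi)\ge\cQ(\xi)$.

The Palais--Smale condition is not known for $I_\rho$. Instead of Lucia's deformation lemma \cite{Lu} we use a penalization:
\[
I^R_\rho(h)=I_\rho(h)+\chi_R(\|h\|^2),\qquad \chi_R(t)=(t-R)_+^3 .
\]
This functional is $C^2$, and it is coercive by the Moser--Trudinger--Adams inequality. Its gradient is $(1+2\chi_R')h$ plus a compact map. So it satisfies the Palais--Smale condition and has Fredholm Hessians.

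\begin{lem}\label{pen}
Let $\rho\notin\N$ and $b\in\R$, and let $K$ range over a $C^\infty$-compact set of positive functions. For $R$ large, every critical point of $I^R_\rho$ with $I^R_\rho\ge b$ satisfies $\|h\|^2\le R$.
\end{lem}

\begin{proof}
Suppose not, along a sequence $R\to\infty$. Put $\tau=(1+2\chi_R')^{-1}<1$. The measure $\tau\mu_h$ solves $(E_{\tau\rho,K'})$ with $K'=K\exp((1-\tau)w(h)_-)$, and these weights form a precompact set. Since $\|h\|\to\infty$, blow up occurs. By Proposition \ref{blow}, $\tau\rho$ tends to a positive integer, so $\chi_R'\ge c>0$. The same proposition shows that the free energy is bounded, which means that $\frac12\|h\|^2-\tau\rho\ln\int Ke^{w(h)}dV=O(1)$. Hence $I_\rho(h)=-\chi_R'\|h\|^2+O(1)$. By convexity $\chi_R\le\chi_R'\,(\|h\|^2-R)$. So $I^R_\rho(h)\le-R\chi_R'+O(1)\to-\infty$, a contradiction.
\end{proof}

\subsection{A linking argument}

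Let $\Ba_\ell$ be the space of probability measures supported on at most $\ell$ points of $\pa M$. It is a compact polyhedron. The set $\Ba_\ell\setminus\Ba_{\ell-1}$ is a manifold of dimension $4\ell-1$, and its complement has codimension four. So $\Ba_\ell$ has a mod $2$ fundamental class (see \cite{DM,KK}).

Fix distinct boundary points $A=(a_1,\dots,a_\ell)$ and a small $\sigma>0$. Take cut-off functions $0\le\zeta_i\le1$, supported in $B_\sigma(a_i)$ and equal to $1$ near $a_i$. For a probability measure $\nu$ put, using coordinates at $a_i$,
\[
\Psi(\nu)=\Big(\int\zeta_i\,d\nu-\frac{1-\sigma}\ell,\ \int\zeta_i\,x'\,d\nu\Big)_{i\le\ell}\in\R^{4\ell},\qquad \Sigma=\{h\in\cH_+:\Psi(\hat\mu_h)=0\}.
\]
For $\ell=0$ let $\Sigma=\cH_+$.

\begin{pro}\label{link}
Let $\ell<\rho<\ell+1$.
\begin{itemize}
\item[(a)] $I_\rho$ is bounded below on $\Sigma$.
\item[(b)] If $\ell=k$, then $\liminf_{\rho\downarrow k}\inf_\Sigma I_\rho\ge ke_0-\cF_K(A)-C\sigma$.
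\item[(c)] If $\ell\ge1$, every sublevel of $I_\rho$ contains a mod $2$ cycle of dimension $4\ell-1$ that misses $\Sigma$ and does not bound in $\cH_+\setminus\Sigma$.
\end{itemize}
\end{pro}

\begin{proof}
We first observe that
\begin{equation}\label{supp}
\Psi(\nu)=0\quad\Longrightarrow\quad\sum_{x\in\operatorname{supp}\nu}m(x)\ge\ell+1 .
\end{equation}
Otherwise $\nu$ consists of exactly one boundary atom in each ball. The conditions on $x'$ place these atoms at the $a_i$. The total mass is then $1-\sigma$, which is absurd.

(a) Fix $0<\rho'\le\ell+1$. We show that $J_{\rho'}(w(h))\ge-C$ on $\Sigma$, uniformly in $\rho$. Take any sequence in $\Sigma$, with $\hat\mu_h\rightharpoonup\nu$. By \eqref{supp} there are points $y_l\in\operatorname{supp}\nu$ and numbers $0<\theta_l\le m(y_l)$ with $\sum\theta_l=\rho'$. Take small separated balls $B_l$ around the $y_l$, and put $\nu'=\sum\theta_l\,\hat\mu_h|_{B_l}/\hat\mu_h(B_l)$. Then $\nu'\le C\hat\mu_h$, and $\cE(\nu')\ge-C$ by Lemma \ref{hls}. The claim follows from \eqref{twobounds}.

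(b) For $h\in\Sigma$ we have $\hat\mu_h(B_\sigma(a_i))\ge(1-\sigma)/k$. Apply \eqref{twobounds} and Lemma \ref{hls} to $\nu'=\sum\hat\mu_h|_{B_\sigma(a_i)}/\hat\mu_h(B_\sigma(a_i))$. This gives
\[
J_k(w(h))\ge ke_0-\cF_K(A)-C\sigma-C(\rho-k).
\]
By the proof of (a), $J_{k+1}(w(h))\ge-C(\sigma)$. The function $\rho'\mapsto J_{\rho'}(w)-\rho'\ln\rho'$ is affine, so (b) follows by interpolation.

(c) For $y\in\pa M$ let $\pi_y$ be the normalized volume measure of $B_{1/\la}(y)$. For $\beta=\sum t_i\delta_{y_i}\in\Ba_\ell$ put $\nu_\beta=\rho\sum t_i\pi_{y_i}$ and $h_\beta=(2G\nu_\beta)_+$. The map $\beta\mapsto h_\beta$ is continuous. By \eqref{twobounds} and Lemma \ref{green},
\[
I_\rho(h_\beta)\le4\rho\ln\la-4\rho^2\sum t_i^2\ln\la+C\le-4\rho\Big(\frac\rho\ell-1\Big)\ln\la+C\longrightarrow-\infty .
\]
In particular $\int Ke^{w(h_\beta)}dV\to\infty$, while $w(h_\beta)$ stays bounded away from the $y_i$. So the segments joining $\beta$ to $\hat\mu_{h_\beta}$ approach $\Ba_\ell$ uniformly as $\la\to\infty$. By \eqref{supp}, $\Psi\neq0$ on $\Ba_\ell$. For large $\la$, the map $\beta\mapsto\Psi(\hat\mu_{h_\beta})$ is therefore homotopic to $\Psi|_{\Ba_\ell}$ in $\R^{4\ell}\setminus\{0\}$.

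The only point of $\Ba_\ell$ that $\Psi$ sends to the ray through $(1,0)_{i\le\ell}$ is $\frac1\ell\sum\delta_{a_i}$. Near this point $\Psi=(t_i-\frac{1-\sigma}\ell,\,t_ix_i')_i$, so $\Psi/|\Psi|$ is a local homeomorphism there. Its degree is therefore $1$ mod $2$, and the image of the fundamental class under $\beta\mapsto h_\beta$ is the required cycle.
\end{proof}

We use the following standard theorem \cite{Vi,Gh}. Let $I$ be a $C^2$ functional on a Hilbert space that satisfies the Palais--Smale condition and has Fredholm Hessians at its critical points. Let $z$ be a cycle of dimension $d-1\geq1$, and put $c=\inf\{b: z\text{ bounds in }\{I<b\}\}$. If $c>\max_zI$, there is a critical point at level $c$ whose Morse index plus nullity is at least $d$.

Apply this to $I^R_\rho$, with a cycle $z$ from Proposition \ref{link}(c) lying below the level $\inf_\Sigma I_\rho$, and with $R$ large. For $\ell=0$ minimize $I^R_\rho$ instead. Lemma \ref{pen} and \eqref{cmp} give the following.

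\begin{cor}\label{approx}
For $\ell<\rho<\ell+1$, equation $(E_{\rho,K})$ has a solution $\mu$ with $\ind\mu\ge4\ell$, whose free energy is the min-max level $c\ge\inf_\Sigma I_\rho$.
\end{cor}

The existence statement does not use that $k=\kappa_g/4\pi^2$ is an integer. It therefore also reproves the ``if'' part of Corollary \ref{dich}.

\section{Proof of the main results}\label{s5}

\subsection{Proof of Theorem \ref{A}}

\emph{Proof of} (i). Let $A=(a_1,\dots,a_k)$ be the given minimum point. Choose a smooth $\zeta\ge0$ that vanishes exactly at the $a_i$, with $\nabla\zeta(a_i)=0$. Put $K_\delta=Ke^{\delta\zeta}$ for $0\le\delta\le1$. Then $\cF_{K_\delta}(A)=\cF_K(A)$ and $\cL_{K_\delta}(A)=\cL_K(A)<0$.

We claim that there is $\gamma>0$ such that
\begin{equation}\label{gamma}
\int\zeta\,d\mu\ge\gamma\qquad\text{for all solutions of }(E_{\rho,K_\delta})\text{ with }k<\rho<k+\gamma,\ 0\le\delta\le1 .
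\end{equation}
Otherwise a sequence of solutions with $\rho_j\downarrow k$ converges to a measure supported in $\{a_1,\dots,a_k\}$. By quantization it blows up exactly at $A$. Then \eqref{balance} gives $\rho_j<k$, a contradiction.

Fix $\rho\in(k,k+\gamma)$. Apply Proposition \ref{link} to the weight $K_1$, with $\ell=k$. Choose the cycle $z$ so low that, for all the weights $K_\delta$, it lies below the level $\inf_\Sigma I_\rho$ of $K_1$. Let $\tilde I_\delta$ be the functional $I^R_\rho$ with weight $K_\delta$, and let $c(\delta)$ be the min-max level of $z$. We have
\[
\pa_\delta\tilde I_\delta(h)=-\int\zeta\,d\mu_h\in[-C,0].
\]
So $c(\delta)$ is Lipschitz and nonincreasing, and it is bounded below independently of $R$. For $R$ large, Lemma \ref{pen} shows that all critical points at level $c(\delta)$ give solutions of $(E_{\rho,K_\delta})$.

Fix $\delta<1$. These critical points form a compact set. By \eqref{gamma} it has a neighbourhood $\mathcal N$ on which $\tilde I_{\delta'}\le\tilde I_\delta-\frac\gamma2(\delta'-\delta)$ for $\delta'>\delta$ close to $\delta$. The usual deformation lemma gives $\e>0$ and a deformation that fixes $z$, does not increase $\tilde I_\delta$, and carries $\{\tilde I_\delta<c(\delta)+\e\}$ into $\mathcal N\cup\{\tilde I_\delta<c(\delta)-\e\}$. Applying it to almost optimal chains, we get $c(\delta')\le c(\delta)-\frac\gamma2(\delta'-\delta)$ for $\delta'>\delta$ close to $\delta$. Hence $c(0)\ge c(1)+\gamma/2$.

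The number $\gamma$ does not depend on $\sigma$. Choose $\sigma$ small and use Proposition \ref{link}(b) to bound $c(1)$ from below. We obtain $\rho_j\downarrow k$ and solutions $\mu_j$ of $(E_{\rho_j,K})$ with
\[
\ind\mu_j\ge4k,\qquad \cE(\mu_j)\ge ke_0-\min\cF_K^\pa+\gamma/4 .
\]
Suppose that they blow up at a configuration $A'$. By Lemma \ref{index}, $8p+4q=4k\le5p+4q$, so $p=0$. Then $\cE(\mu_j)\to ke_0-\cF_K^\pa(A')\le ke_0-\min\cF^\pa_K$, a contradiction. So the $\mu_j$ converge to a solution of $(E_{k,K})$.

\medskip
\emph{Proof of} (ii). Corollary \ref{approx} with $\ell=k-1$ gives solutions with $\rho_j\uparrow k$ and $\ind\mu_j\ge4k-4$. Suppose that they blow up at $A'$. If $q\ge1$, then $\cL_K(A')>0$, which contradicts \eqref{balance}. If $q=0$, Lemma \ref{index} gives $8p-4\le5p$. Then $p=1$ and $k=2$, which is excluded. \qed

\subsection{Proof of Theorem \ref{B}}

The function $K$ will have a high and sharp peak at $x_0$. We show that a bubble at the peak leaves the total mass slightly below $k$, while all other configurations have total mass slightly above $k$. By \eqref{poh}, every solution of $(E_{k,K})$ satisfies
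\begin{equation}\label{CX}
\Big|\int X\ln K\,d\mu\Big|\le C_X,\qquad\text{with }C_X\text{ independent of }K .
\end{equation}

\medskip\noindent\emph{Step 1: an auxiliary function.}
Use coordinates at $x_0$, and write $B_r=B_r(x_0)$. Let $N$ be the Poisson kernel of $\Delta_g$ with pole $x_0$. By Hopf's lemma $\pa_nN>0$ on $\pa M\setminus\{x_0\}$. The functions $r^3N(rx)$ converge, smoothly on closed half-annuli, to a positive multiple of $x_4|x|^{-4}$. Hence, for small $r_1$, we have $B_{2r_1}\subset\mathcal O$, and $x\cdot\nabla N<0$ at the interior points with $r_1\le|x|\le2r_1$.

Let $\chi$ be a radial nonincreasing cut-off function, equal to $1$ on $B_{r_1}$ and positive exactly on $B_{2r_1}$. For a large constant $C$, the function
\[
\phi_0=(1-\chi)N+\chi\,(C-x_4-|x'|^2)
\]
satisfies $x\cdot\nabla\phi_0<0$ on $B_{2r_1}\setminus\{x_0\}$. On $\cZ_\pa=\pa M\setminus B_{2r_1}$ it satisfies $\pa_n\phi_0>0$. Its interior critical points form a compact set, near which it is harmonic. After a small perturbation near this set, we may assume that they form a finite set $\cZ$ of nondegenerate points with $\Delta\phi_0>0$. Near each $c\in\cZ$ there are then Morse coordinates $y$, centred at $c$, in which $\phi_0=y_1^2+(\text{a function of }y_2,y_3,y_4)$.

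Put $r=r_1/8$. Fix a vector field $Y$ that vanishes on $B_{r/2}$, with $Y\phi_0\ge0$ everywhere and $Y\phi_0>0$ outside $B_{3r/4}\cup\cZ\cup\cZ_\pa$.

\medskip\noindent\emph{Step 2: the function $K$.}
For $t,s$ large and $\eta\in(0,1]$ put
\[
\ln K=t\phi_0+\phi_1+s\,\beta\big(|x+e_4/s|\big).
\]
Here $\beta$ is smooth and nonincreasing, with $\beta(\tau)=r/4-\tau$ for $\tau\le r/8$ and $\beta(\tau)=0$ for $\tau\ge r/2$. The corrector $\phi_1$ matters only when $k$ is even. It is
\[
\phi_1=t^{3/4}\sum_{c\in\cZ}\chi_c\,\theta(y_1)+\chi_\pa\,\Theta(tx_4).
\]
In this formula $x_4$ is the distance to $\pa M$. The cut-off functions $\chi_c$ and $\chi_\pa$ equal $1$ near $c$ and near $\cZ_\pa$. They have disjoint supports, contained in the Morse charts and in a collar, and they vanish on $B_{r_1}$.

To define $\theta$, take a smooth $\vartheta_1$ with $\vartheta_1'>0$, $\vartheta_1(0)=0$, $\vartheta_1(-\infty)=-k$ and $\vartheta_1(+\infty)=1$. Put $\theta(0)=0$ and $\theta'(\tau)=\vartheta_1(\tau/\eta)$.

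To define $\Theta$, let $C_\pa\ge2$ be a constant in \eqref{CX} for $X_\pa=\chi_\pa x_4\pa_4$. Let $\alpha\le\pa_4\phi_0\le1/\alpha$ near $\cZ_\pa$, and put $\tau_0=\alpha/k$. Take a smooth $\vartheta_2$ with $\vartheta_2'>0$, $\vartheta_2(-\infty)=0$, $\vartheta_2(0)=\frac12$ and $\vartheta_2(+\infty)=1$. Take a compactly supported $\chi_1\ge0$ equal to $1$ on $[0,C_\pa/\alpha]$. Let $\Theta$ vanish for large $\tau$, with
\[
\Theta'(\tau)=\frac{4C_\pa}{\tau_0}\,\vartheta_2\Big(\frac{\tau-\tau_0}\eta\Big)\chi_1(\tau).
\]

Uniformly in $\eta$, we have
\[
|Y\phi_1|\le Ct^{3/4},\qquad \|\phi_1\|_{C^1}\le C(t),\qquad \Delta\phi_1\ge-C(t).
\]
Also $\pa_nK>0$ near $\cZ_\pa$. We fix $t$ large, independently of $\eta$ and $s$. It suffices to prove that, for some $\eta$, there is no solution when $s$ is large.

Suppose that for a given $\eta$ there are solutions $\mu_j$ with $s_j\to\infty$. We apply Section \ref{s3} with $\Omega=M\setminus\overline{B_{r/2}}$, on which $K$ does not depend on $s$. Since $\int K\,dV\to\infty$ and $w_j\ge-C$, we have $\La_j\to\infty$. By \eqref{CX} for $Y$, every atom $a\notin B_{3r/4}$ satisfies $Y\phi_0(a)\le Ct^{-1/4}$. These atoms are therefore as close as we like to $\cZ\cup\cZ_\pa$, uniformly in $\eta$. Call them $a_i$, with local masses $\m_i$, and put $\m_0=\mu_j(B_r)$. Then
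\begin{equation}\label{total}
k=\m_0+\sum_i\m_i+O(\La^{-4}),\qquad \m_i=m(a_i)+O(\La^{-1}).
\end{equation}
In particular $\m_0$ tends to an integer.

\medskip\noindent\emph{Step 3: the mass of the peak tends to zero.}
Put $h_s=-x\cdot\nabla\ln K$. Then $h_s\ge t|x|^2$ on $B_r$, and $h_s\ge\frac12\min(s|x|,s^2|x|^2)$ on $B_{r/16}$. Identity \eqref{loc}, centred at $x_0$, gives
\[
4\m_0(1-\m_0)\ge\int_{B_r}\big(h_s-C_0|x|\big)d\mu-o(1)\ge\frac12\int_{B_r}h_s\,d\mu-o(1).
\]
Here $C_0$ does not depend on $K$, and we take $t\ge32C_0/r$. So $\m_0$ tends to $0$ or to $1$, and $\int_{B_r}h_sd\mu\to0$.

Suppose that $\m_0\to1$. Then $\mu_j(B_r\setminus B_{\e/s})\to0$ for every $\e>0$. Hence $\la/s\to\infty$, while $|\nabla\ln K|\le Cs$. By \eqref{core}, $s|x_j|\to0$. So $K\le CK(x_j)$ on $B_r$, and Lemma \ref{bubble} applies. Where $|x|=o(1/s)$ we have $\nabla\ln K=s(-e_4+o(1))$. Thus \eqref{err} and dominated convergence give
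\[
1-\m_0=(c_1+o(1))\,s/\la+O(\La^{-4}).
\]
By \eqref{total}, $|1-\m_0|\le C/\La$. Then \eqref{scale} gives $4\ln\La\ge(4-C/\La)\ln\la-C$, whence $\la\le C\La$. We conclude that $s/\La\le C/\La$, which is false for large $s$.

Therefore $\m_0\to0$ and $\sum m(a_i)=k$. Since $\m_0\geq 0$, \eqref{total} yields
\begin{equation}\label{excess}
\sum_i\big(\m_i-m(a_i)\big)\le O(\La^{-4}).
\end{equation}

\medskip\noindent\emph{Step 4: there is no boundary atom.}
At a boundary atom $\pa_nK>0$. By \eqref{mb} and \eqref{mi}, the left side of \eqref{excess} would be at least $c/\La$. This proves the theorem for odd $k$. For even $k$ we are left with $\mu_\infty=2\sum_{i\le p}\delta_{a_i}$, where $p=k/2$ and all $a_i$ are interior.

\medskip\noindent\emph{Step 5: for some $i$, $\Delta\ln K(a_i)\ge c/\eta-C$, with $c,C$ independent of $\eta$.}
Suppose first that some atoms are close to a point of $\cZ$. We sum over these atoms, and apply \eqref{CX} to $\chi_cy_1\pa_{y_1}$ and to $\chi_c\pa_{y_1}$:
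\[
\sum\big(2ty_1^2+t^{3/4}y_1\theta'(y_1)\big)\le C,\qquad\Big|\sum\big(2ty_1+t^{3/4}\theta'(y_1)\big)\Big|\le C .
\]
The first inequality gives $|y_1|\le Ct^{-1/2}$. The second then gives $\sum\theta'(y_1)=O(t^{-1/4})$. A nonempty sum of at most $k/2$ terms, each equal to $1$ or $-k$, is a nonzero integer. So one of the numbers $\theta'(y_1)$ is at distance at least $1/4k$ from $\{1,-k\}$. At that atom $y_1/\eta$ lies in a fixed compact interval, and $\theta''\ge c/\eta$.

Otherwise all atoms are close to $\cZ_\pa$. Put $\tau_i=tx_4(a_i)$. We claim that
\begin{equation}\label{normal}
2\le\sum_i\tau_i\big(\pa_4\phi_0(a_i)+\Theta'(\tau_i)\big)\le C_\pa .
\end{equation}
The sum equals $\sum X_\pa\ln K(a_i)$, so the upper bound is \eqref{CX}. For the lower bound we use \eqref{poh} and
\[
D_{X_\pa}\Gamma=-2\frac{(x_4-y_4)^2}{|x-y|^2}-2\frac{(x_4+y_4)^2}{|x-\bar y|^2}.
\]
Let $o(1)$ denote quantities that tend to zero as $t\to\infty$. Apply Lemma \ref{green}(b) to pairs of points at distance at most $\max_i x_4(a_i)^{1/2}$, and the gradient bound to the other pairs. This shows that $D_{X_\pa}G\le o(1)$ near each $(a_i,a_l)$, and that $D_{X_\pa}G\le-2+o(1)$ near each $(a_i,a_i)$. Also $\dv X_\pa=1+o(1)$ at the atoms. So twice the sum is at least $8p-2p-o(1)\ge4$.

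By \eqref{normal}, $\tau_i\le C_\pa/\alpha$. If $\tau_i\ge\tau_0$, then $\tau_i\Theta'(\tau_i)\ge2C_\pa$, which is impossible. So all $\tau_i<\tau_0$. It follows that $\sum\tau_i\pa_4\phi_0(a_i)\le1$, and hence $\sum\tau_i\Theta'(\tau_i)\ge1$. For some $i$ we therefore have $1/(4kC_\pa)\le\vartheta_2((\tau_i-\tau_0)/\eta)\le1/2$. At that atom $\Theta''\ge c/\eta$.

\medskip\noindent\emph{Step 6: conclusion.}
Suppose that such limits exist for arbitrarily small $\eta$. Their atoms stay away from each other and from $\pa M$, uniformly in $\eta$. Otherwise a diagonal sequence of solutions would produce an interior atom of mass at least $4$, or a boundary atom of even mass. This contradicts Lemma \ref{quant}, because $\ln K$ is bounded in $C^1(\Omega)$ uniformly in $\eta$.

So the quantities $C_r$, $\Phi$ and $1/\Phi$ in \eqref{mi} are bounded uniformly in $\eta$. By Step 5 and the bound $\Delta\ln K\ge-C$ on $\Omega$,
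\[
\sum_i(\m_i-2)\ge(c/\eta-C)\La^{-2}\qquad\text{for large }j .
\]
For small $\eta$ this contradicts \eqref{excess}. \qed

\subsection{Proof of Theorem \ref{C}}

Let $M=\{\xi\in\mathbb S^4:\xi_5\ge0\}$, with round metric $g_0$. We call $\pm e_1$ the poles. The field $X=\nabla\xi_1$ is conformal and tangent to the boundary. It satisfies $\dv X=-4\xi_1$, and $|X|$ is comparable to the distance to the poles. In this proof $G_g$ is the Green's function normalized by the volume measure in place of $\omega_g$. With chordal distances, $G_{g_0}=-\ln|x-y|^2-\ln|x-\bar y|^2+\mathrm{const}$. Hence $D_XG_{g_0}=2\xi_1(x)+2\xi_1(y)$, and every probability measure $\mu$ satisfies
\begin{equation}\label{kw}
\int\dv X\,d\mu+\iint D_XG_{g_0}\,d\mu\,d\mu=0 .
\end{equation}
We shall perturb $g_0$ so that the Green's function hardly changes, while $\omega_g$ acquires a prescribed boundary part.

\medskip\noindent\emph{Step 1: a monotone potential.}
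In stereographic coordinates $z$ in the unit ball, $X=\frac12(1+|z|^2)e_1-z_1z$. The function $\psi_*=z_1(3-|z|^2)$ is biharmonic and satisfies the Neumann condition. By conformal and rotational invariance, $\cP_{g_0}(\psi_*,v)=24c_*\oint\xi_1v\,dS$ for some constant $c_*$. A computation gives
\[
X\psi_*=\tfrac32(1-|z|^2)^2+(4-2|z|^2)(|z|^2-z_1^2)\ge\tfrac12|X|^2 .
\]
Let $\sigma_0(\xi_1)$ be the function $c_*\xi_1$, multiplied by an even cut-off function that vanishes near $\pm1$. Let $\psi$ solve $\cP_{g_0}(\psi,v)=24\oint\sigma_0v\,dS$. The kernel $\nabla^2G_{g_0}=O(d^{-2})$ is uniformly integrable on the three-dimensional boundary. So $\psi$ is $C^2$-close to $\psi_*$, up to a constant, when the cut-off region is small.

The group $O(3)$ acts on $(\xi_2,\xi_3,\xi_4)$. Every invariant function that satisfies the Neumann condition has zero gradient at the poles. We can therefore fix the cut-off so that
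\begin{equation}\label{mono}
X\psi\ge\tfrac14|X|^2 .
\end{equation}

\medskip\noindent\emph{Step 2: the metrics.}
Near the boundary write $g_0=dt^2+\cos^2t\;g_{\mathbb S^3}$, and let $y\in\mathbb S^3$. Away from the poles, let $J$ be the trace-free endomorphism of $T\mathbb S^3$ with eigenvalue $2$ along $\nabla y_1$ and eigenvalue $-1$ on the orthogonal complement. Take functions $\sigma_1(y_1)\ge0$, $\sigma_1\not\equiv0$, and $\beta(y_1)$, both vanishing near $\pm1$, with $\beta=1$ on the supports of $\sigma_0$ and $\sigma_1$. Let $\chi$ be supported in $[0,1)$ and equal to $1$ near $0$. For small $\delta>0$ and $|\tau|\le1$ put $\sigma=\sigma_0+\tau\sigma_1$ and
\[
g=dt^2+\cos^2t\;g_{\mathbb S^3}(e^{\varphi J}\cdot,\cdot),\qquad \varphi=\delta\,t\,\chi(t)\,\beta+\delta^{-1}t^2\chi(t/\delta^{10})\,\sigma .
\]
This metric is smooth and $O(3)$-invariant. It has the same volume form as $g_0$, so its boundary is minimal. It equals $g_0$ on a fixed neighbourhood of the poles. As $\delta\to0$,
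\begin{equation}\label{conv}
\|g-g_0\|_{W^{2,5}}+\|\mathrm{Lie}_X(g-g_0)\|_{W^{2,5}}=O(\delta).
\end{equation}
For the second term we use that $X$ is a combination of $t\pa_t$ and tangential fields. In particular $g\to g_0$ in $C^1$, and $\cP_g\to\cP_{g_0}$ as forms on $\cH$. So $\cP_g\ge0$ and $\ker\cP_g=\R$ for small $\delta$.

On the boundary, $L_g=-\frac\delta2\beta J$ and $R_{anbn}=(\mathrm{Id}-\delta^{-1}\sigma J)_{ab}+O(\delta^2)$. Therefore $R_{anbn}L_g^{ab}=3\sigma+o(1)$. (With the opposite sign convention for the curvature tensor, replace $\sigma$ by $-\sigma$ in $\varphi$.) For Neumann functions $v$, an integration by parts cancels the term $\pa_nR_g$:
\[
\omega_g(v)=\frac1{12}\int\big(-R_g\Delta_gv+(R_g^2-3|Ric_g|^2)v\big)dV-\oint\Big(R_{anbn}L_g^{ab}+\frac13\operatorname{tr}L_g^3\Big)v\,dS .
\]
Hence $\omega_g-(\omega_{g_0}-3\sigma\,dS)\to0$ in the dual of the Neumann space $W^{2,5/4}$, uniformly in $\tau$. Since $\sigma_0$ is odd, $\kappa_g=4\pi^2-3\tau\oint\sigma_1dS+o(1)$. By the intermediate value theorem we can choose $\tau=\tau(\delta)\to0$ with $\kappa_g=4\pi^2$.

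\medskip\noindent\emph{Step 3: the obstruction.}
Let $\psi_g$ be the solution with mean zero of $\cP_g(\psi_g,\cdot)=-8(\omega_g-\omega_{g_0})$. On $\mathbb S^4$ the operator $\Delta(\Delta-2)$ is an isomorphism from $W^{2,5}$ to $W^{-2,5}$, modulo constants. By reflection and \eqref{conv}, $\psi_g\to\psi$ in $W^{2,5}\subset C^1$. Near the poles $\psi_g$ solves the homogeneous round problem, so the convergence is $C^2$ there. The gradients vanish at the poles. Therefore
\begin{equation}\label{e1}
|X(\psi_g-\psi)|\le o(1)|X|^2 .
\end{equation}

Let $\phi_s$ be the flow of $X$. It preserves the normal direction, and $G_{\phi_s^*g}(x,y)=G_g(\phi_sx,\phi_sy)$. So $D_XG_g$ is the derivative of $g\mapsto G_g$ in the direction $\mathrm{Lie}_Xg$. By Lemma \ref{dep} and \eqref{conv}, both $V=G_g-G_{g_0}$ and $D_XV$ tend to zero uniformly. When $x$ and $y$ are both near the poles, $V$ solves the homogeneous round problem in each variable. So $V\to0$ in $C^2$ there. By symmetry its gradient vanishes at the four pairs of poles. Thus, on all of $M\times M$,
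\begin{equation}\label{e2}
|D_XV(x,y)|\le o(1)\big(|X(x)|^2+|X(y)|^2\big).
\end{equation}

Suppose that a metric conformal to $g$ has constant $Q$-curvature, zero $T$-curvature and minimal boundary. The constant is positive, because $\kappa_g>0$. The normalized volume measure $\mu$ of this metric then has density proportional to $\exp(\psi_g+2G_g\mu)$. Write \eqref{poh} with $G_g$ and $K=e^{\psi_g}$, and subtract \eqref{kw}. By \eqref{mono}, \eqref{e1} and \eqref{e2},
\[
0=\int X\psi_g\,d\mu+\iint D_XV\,d\mu\,d\mu\ge\Big(\frac14-o(1)\Big)\int|X|^2d\mu>0
\]
for small $\delta$. This is a contradiction. \qed

\section{Appendix}

\subsection{Expansion of the Green's function}

\begin{proof}[Proof of Lemma \ref{green}]
The boundary problem $(P^4_g,\pa_n,P^3_g)$ is elliptic. We use the following description of its inverse, provided by the Boutet de Monvel calculus \cite{BdM,Gr}. One has $G=E+E'$. Here $E$ is the kernel of a classical pseudodifferential operator of order $-4$ on an extension of $M$, namely $16\pi^2$ times a parametrix of $P^4_g$. The kernel $E'$ is that of a classical singular Green operator of order $-4$, and it is smooth off the diagonal of $\pa M$.

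Put $z=x-y$ for $E$, and $z=(x'-y',x_4,y_4)$ for $E'$. Up to a smooth function, each kernel has an expansion $\sum_{l\ge0}(e_l+p_l\ln|z|)$, which may be differentiated term by term. The function $e_l$ is smooth for $z\neq0$ and homogeneous of degree $l$, and $p_l$ is a homogeneous polynomial of degree $l$ in $z$. Both depend smoothly on the base point, which is $y$ for $E$ and $y'$ for $E'$.

The principal terms are those of the flat half-space with frozen coefficients:
\[
-\ln g_y(z,z)\qquad\text{and}\qquad-\ln\big(g_{y'}(x'-y',x'-y')+(x_4+y_4)^2\big).
\]
This gives (a). For the bound on $D_XG$, note that $D_X$ differentiates the base point with coefficients $O(\|X\|_{C^0})$, and differentiates $z$ with coefficients $O(\|X\|_{C^1}|z|)$.

In normal coordinates at $y$ we have $P^4_g\ln|z|=O(|z|^{-2})$ for $z\ne0$. By $L^p$ regularity, $E+\ln d^2$ is $C^1$ near $y$. So its term of degree one is a linear polynomial. In conformal normal coordinates at $y$ \cite{LP} the Ricci tensor vanishes at $y$, and the error improves to $O(|z|^{-1})$. The regular part is then $C^2$. The logarithm of the ratio of the two distances has an expansion without logarithms, so $p_2=0$ for $E$. Hence
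\[
E=-\ln d^2+(\text{smooth})+E_2,\qquad |E_2|+|D_XE_2|\le C|z|^2 .
\]
In normal coordinates at $a$ we have $d^2=|z|^2+a_{il}(x,y)z^iz^l$, with smooth coefficients $a_{il}=O(r_{xy}^2)$. This proves (b) and (c) at interior points.

In Fermi coordinates at $a\in\pa M$, the expansions give
\[
G(rx,ry)=\Gamma_a(x,y)-4\ln r+\cR(a)+r\ln r\;p(x,y)+rS_a(x,y)+O(r^{3/2}),
\]
where $p$ is a linear function of $(x'-y',x_4,y_4)$. The Neumann conditions remove $x_4$ and $y_4$ from $p$, and the symmetry of $G$ removes $x'-y'$. So $p=0$ at every boundary point. Consequently $S_a$ is homogeneous of degree one and is $O(r_{xy})$. Differentiating the expansions gives (b) and (c), except for the statement on the average.

The rescaled form has the expansion $\cP_0+r\cP_L+O(r^2)$, where $\cP_0$ is the flat form and $\cP_L$ depends linearly and equivariantly on $L_g(a)$. At order $r$ the equation for $G$ reads
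\[
\cP_0(S_a(\cdot,y),v)=-\cP_L(\Gamma_a(\cdot,y),v)
\]
for all compactly supported Neumann functions $v$. Averaging over $O(3)$ replaces $L_g(a)$ by its trace part, which is zero. So the average $\bar S$ of $S_a$, extended evenly, is biharmonic in $x$ and has at most linear growth. It is therefore affine in $x'$ and independent of $x_4$. By symmetry the same holds in $y$. Being homogeneous of degree one, $\bar S$ is linear in $(x',y')$. Being $O(3)$-invariant, it vanishes.
\end{proof}

\subsection{Dependence on the metric}

\begin{lem}\label{dep}
Consider the metrics on $\mathbb S^4_+$ that are close to $g_0$ in $W^{2,5}$ and have the same normal direction along the boundary. Let $G_g$ be normalized by the volume measure. Then $g\mapsto G_g-G_{g_0}$ extends from smooth metrics to a smooth map from this set into $L^\infty(M\times M)$.
\end{lem}

\begin{proof}
For $y\in M$ let $A_y$ be the linear map of $\R^5$ that fixes $y$ and equals $(g_0^{-1}g)^{1/2}$ on $T_y\mathbb S^4$. Put
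\[
E_g(x,y)=-\ln|A_y(x-y)|^2,\qquad \Gamma_g(x,y)=E_g(x,y)+E_g(\bar x,y).
\]
Then $\Gamma_g(\cdot,y)$ satisfies the Neumann condition, and $g\mapsto\Gamma_g-\Gamma_{g_0}$ is smooth into $L^\infty$. For Neumann functions $v$, with mean value $\bar v$, define
\[
F_{g,y}(v)=16\pi^2\big(v(y)-\bar v\big)-\cP_g(\Gamma_g(\cdot,y),v).
\]

Reflect $v$ and $g$ evenly. The reflected metric is Lipschitz, and $\int_M\Delta_g\Gamma_g\,\Delta_gv\,dV=\int_{\mathbb S^4}\Delta_gE_g\,\Delta_gv\,dV$. Freezing the coefficients at $y$ in this integral produces exactly $16\pi^2v(y)$. With $d=d(\cdot,y)$, the remaining terms give
\[
|F_{g,y}(v)|\le C\int_M\Big(d^{-1}|\nabla^2v|+\big(d^{-2}+|Ric_g|\,d^{-1}\big)|\nabla v|+|v|\Big)dV+C\oint_{\pa M} d^{-1}|\nabla v|\,dS\le C\|v\|_{W^{2,3/2}} .
\]
The last step uses $d^{-1}\in L^3(M)$, $\nabla v\in L^{12/5}(M)$ and $\nabla v\in L^{9/5}(\pa M)$. The derivatives of $F_{g,y}$ with respect to $g\in W^{2,5}\subset C^1$ are made of terms of the same kind. They obey the same bounds, uniformly in $y$.

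The form $\cP_g$ maps the Neumann space $W^{2,3}$ to the dual of the Neumann space $W^{2,3/2}$, and it depends smoothly on $g$. Modulo constants it is invertible at $g_0$, by reflection and $L^p$ theory on $\mathbb S^4$. Hence it is invertible near $g_0$. Finally $G_g(\cdot,y)=\Gamma_g(\cdot,y)+\cP_g^{-1}F_{g,y}$, up to the constant fixed by the normalization, and $W^{2,3}\subset C^0$.
\end{proof}

\end{document}
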